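\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\br}{\mathbb R}
\newcommand{\brp}{{\mathbb R\mathbb P}^2}
\newcommand{\cF}{{\cal F}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ch}{{\rm ch}}

\begin{document}

\title{\bf Exact Crosscap States for Planar and Point-like Orientifolds of Euclidean $AdS_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Euclidean $AdS_3$ has two maximally symmetric orientifolds, a plane and a point. We determine the crosscap states of both. The first agrees with an earlier proposal and the second is new. We show that they satisfy the sewing constraint on $\brp$ for arbitrary spins, by reducing it to the corresponding identity of Liouville theory. At irrational level they are the only meromorphic solutions. A direct calculation of the Klein bottle amplitudes fixes their normalization, and the M\"obius strip amplitudes which follow have integer coefficients.
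\end{abstract}

\section{Introduction}

Strings on Euclidean $AdS_3$ with NSNS flux are described by the $SL(2,\mathbb C)/SU(2)$ WZW model, or $H_3^+$ model. Its oriented sector is well understood. The spectrum and the structure constants are known \cite{Gaw,T2}, crossing symmetry on the sphere has been proved \cite{T3}, and the boundary states and disk correlators have been found \cite{LOP,PST,HR}.

Less is known about the unoriented sector. A crosscap state has to obey a sewing constraint for every two point function on $\brp$ \cite{FPS}. Hikida \cite{H1} studied the $AdS_2$ orientifold and imposed this constraint with one field in the simplest degenerate representation. This leaves a periodic function of the spin undetermined, and he proposed a solution on the basis of the classical limit and the open string spectrum. He left open further constraints and a direct calculation of the Klein bottle amplitude. Isra\"el and Niarchos \cite{IN} stressed this ambiguity, and rederived the same wave function from the modular bootstrap of the supersymmetric cigar. They also listed the geometric parities of $AdS_3$, including one with a point-like fixed set, and found a localized orientifold contribution in the cigar. As far as we know, the constraint for generic spins has not been solved in the $H_3^+$ model, and no crosscap state for the point has been given there.

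Liouville theory is in better shape. Its crosscap state was found in \cite{H2}, and the constraint for generic momenta was written in terms of the fusion kernel in \cite{Tsi}. Collier, Eberhardt and Rodriguez have recently proved that it holds \cite{CER}.

In this paper we solve the problem for the $H_3^+$ model at level $k=2+b^{-2}>2$. We label the point by $\epsilon=+1$ and the plane by $\epsilon=-1$. In the conventions of section 2, the one point functions are
\begin{equation}
 \langle\Phi^j(x|z)\rangle_{\brp}
 =\frac{U_\epsilon(j)\,\bigl|1+\epsilon|x|^2\bigr|^{2j}}{(1+|z|^2)^{2\Delta_j}},
\label{one}
\end{equation}
\begin{equation}
 U_\epsilon(j)=N\,\nu^{j+\frac12}\,\Gamma\bigl(1+b^2(2j+1)\bigr)\times
 \begin{cases}
 \sin\pi b^2(j+\frac12) & (\epsilon=+1),\\[2pt]
 \cos\pi b^2(j+\frac12) & (\epsilon=-1).
 \end{cases}
\label{main}
\end{equation}
We establish three statements.
\begin{enumerate}
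\item For every $k>2$, both functions satisfy the crosscap constraint for two fields of arbitrary spins.
\item For irrational $k$ they are the only solutions up to normalization, among meromorphic functions which are regular and grow at most exponentially on the physical line $j\in-\frac12+i\br$.
\item The Klein bottle amplitude, computed as a trace over closed strings, equals the overlap of crosscap states precisely when $N=\pm2^{1/4}/(\pi\sqrt b)$. For the plane the comparison is made per unit area.
\end{enumerate}
For $\epsilon=-1$ this proves the proposal of \cite{H1}. The sine and cosine in (\ref{main}) are the analogues of the two $SU(2)$ crosscap coefficients \cite{SU2}.

We use the relation between current algebra blocks and degenerate Virasoro blocks \cite{FZ}, as Teschner did on the sphere \cite{T3}. His proof identifies the whole correlator with a Liouville correlator. On $\brp$ we instead expand around a singular line of the Knizhnik--Zamolodchikov (KZ) equation, and find that each leading coefficient is a Liouville two point function on $\brp$. We rely on the bulk solution \cite{T2,T3} and on the identity of \cite{CER}. As is usual in this subject, we take for granted the convergence of conformal blocks and the Gaussian decay of the integrands at large internal momentum. These allow us to move contours and to expand under the integral sign.

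Section 2 reviews the model and its orientifolds, and section 3 collects what we need from Liouville theory. The constraints are derived in section 4 and solved in section 5. Section 6 treats the one loop amplitudes, and section 7 lists some open problems. Special functions are summarized in appendix A.

\section{Review of the $H_3^+$ Model and Its Orientifolds}

The points of $H_3^+$ are positive hermitian $2\times2$ matrices $g$ of unit determinant. We follow the conventions of \cite{T3}; the spin used in \cite{H1} is our $-j$. The primary field $\Phi^j(x|z)$ has weight $\Delta_j=-b^2j(j+1)$. It quantizes the function $\frac{2j+1}{\pi}(v^\dagger gv)^{2j}$ with $v=(1,x)^T$. The spectrum consists of $j=-\frac12+is$ with $s>0$, and the states at level zero form $L^2(H_3^+)$ \cite{Gaw}. They are normalized to $\delta(s-s')\delta^{(2)}(x-x')$, with $d^2x=d\re x\,d{\rm Im}\,x$.

We write
\begin{equation}
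 Q=b+\frac1b,\qquad h=\frac1{2b},\qquad p=b\left(j+\tfrac12\right),
\end{equation}
and for two fields of spins $j_1,j_2$,
\begin{equation}
 J=j_1+j_2,\qquad \sigma=p_1+p_2,\qquad \omega=p_1-p_2 .
\end{equation}
The reflection relation is
\begin{equation}
 \Phi^j(x|z)=B(j)\int d^2y\,|x-y|^{4j}\Phi^{-1-j}(y|z),\qquad
 B(j)=\frac{\nu^{2j+1}}{\pi b^2\gamma(-2bp)},
\label{refl}
\end{equation}
where $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. The value of the constant $\nu>0$ will not matter.

For $|z_{12}|\ll|x_{12}|\ll1$ the operator product takes the form \cite{T2,MO}
\begin{equation}
\begin{split}
 \Phi^{j_1}(x_1|z_1)\Phi^{j_2}(x_2|z_2)=\int_{-\frac12+i\br}dj\,&\frac{C(j_1,j_2,j)}{B(j)}
 |z_{12}|^{2(\Delta_j-\Delta_{j_1}-\Delta_{j_2})}\\
 &\times|x_{12}|^{2(J-j)}\bigl(\Phi^j(x_2|z_2)+\cdots\bigr).
\end{split}
\label{OPE}
\end{equation}
Up to a factor independent of $j$,
\begin{equation}
 C(j_1,j_2,j)=\frac{(\nu b^{2b^2})^j\,\Upsilon(-2p)}{Y(p;\sigma+h)\,Y(p+h;\omega)} .
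\label{C}
\end{equation}
Here $Y(x)=\Upsilon(\frac Q2+x)$ is an even function, and $Y(x;y)=Y(x+y)Y(x-y)$. The expansion (\ref{OPE}) holds for
\begin{equation}
 |\re\sigma|<\frac b2,\qquad|\re\omega|<\frac b2 .
\label{range}
\end{equation}
Other spins are reached by analytic continuation. It is therefore enough to consider generic spins in the range (\ref{range}).

An orientifold combines worldsheet parity with an isometry of order two. The isometry must reverse the orientation in order to preserve the Wess--Zumino term. It then acts on the boundary sphere as an antiholomorphic involution, and every such involution is conjugate under $SL(2,\mathbb C)$ to
\begin{equation}
 x\to-\frac{\epsilon}{\bar x},\qquad\epsilon=\pm1 .
\end{equation}
For $\epsilon=-1$ the isometry is the reflection in a Euclidean $AdS_2$ plane, and it preserves $SU(1,1)$. This is the orientifold of \cite{H1}, where the conjugate form $x\to\bar x$ is used. For $\epsilon=+1$ it is the inversion $g\to g^{-1}$, which fixes only $g=1$ and preserves $SU(2)$. This case was excluded in \cite{H1} because its fixed set is not time-like. In the Euclidean model it stands on the same footing as the spherical branes of \cite{PST}.

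Inside correlators on $\brp$, a field is identified with its image,
\begin{equation}
 \Phi^j(x|z)=|x|^{4j}|z|^{-4\Delta_j}\,\Phi^j\bigl(-\epsilon/\bar x\,\big|-1/\bar z\bigr).
\label{image}
\end{equation}
Set $n(x)=1+\epsilon|x|^2$. The unbroken symmetry gives the form (\ref{one}). For the plane it would allow different coefficients in the regions $n>0$ and $n<0$, but (\ref{image}) exchanges the two regions and makes them equal. We parametrize the unknown coefficient as
\begin{equation}
 U(j)=\nu^{j+\frac12}\,\Gamma(1+2bp)\,f(p).
\label{Uf}
\end{equation}
By analytic continuation in $j$, we have $\int d^2y\,|y|^{4j}|n(y)|^{-2-2j}=\epsilon\pi/(2j+1)$. Thus (\ref{refl}) at $x=0$ gives
\begin{equation}
 f(-p)=-\epsilon f(p).
\label{parity}
\end{equation}

\section{The Crosscap in Liouville Theory}

Consider the Virasoro algebra with central charge $1+6Q^2$, and label the weight $Q^2/4-P^2$ by the momentum $P$. Let $\cV_P^{\alpha,\beta}(\eta)$ be the four point block with internal momentum $P$ and external momenta $(0,\alpha,0,\beta)$ at $(0,\eta,1,\infty)$. It is even in $P$, and its poles lie at $|\re P|\ge Q/2$. We define
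\begin{equation}
 W_{\alpha,\beta}(P)=\frac1{\Gamma_b(Q+2P)\,\Gamma_b(Q-2P)\,Y(P;\alpha)\,Y(P;\beta)}
\end{equation}
and
\begin{equation}
 L_{\alpha,\beta}(\eta)=\int_{i\br}dP\;W_{\alpha,\beta}(P)\,\cos(\pi bP)\cos(\pi P/b)\;\cV_P^{\alpha,\beta}(\eta).
\end{equation}
The identity we need is
\begin{equation}
 L_{\alpha,\beta}(\eta)=L_{\alpha,\beta}(1-\eta)\qquad\text{for}\quad 0<\eta<1,\quad|\re\alpha|,|\re\beta|<\frac Q2 .
\label{Liou}
\end{equation}

To recognize it, put $\alpha=P_1+P_2$ and $\beta=P_1-P_2$. Then $W_{\alpha,\beta}(P)$ is the $P$-dependent part of the reflection symmetric DOZZ constant for $(P_1,P_2,P)$. The product of cosines is the crosscap coefficient $(T^{1/2}ST^2ST^{1/2})_{1P}$ of \cite{H2}. As shown in appendix A, $\cV_P^{\alpha,\beta}$ equals $[\eta(1-\eta)]^{2P_1P_2}$ times the block with external momenta $(P_2,P_1,P_2,P_1)$. Hence $L_{\alpha,\beta}$ is the Liouville two point function on $\brp$, up to a symmetric factor. Its crossing symmetry is proved in appendix E of \cite{CER} from the Moore--Seiberg relations. The identity extends from imaginary momenta to the range in (\ref{Liou}) by analyticity, since no pole meets the contour there.

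For uniqueness we use the standard degenerate limit \cite{T1,H2} in the following form. Let $b^2$ be irrational, and suppose that
\begin{equation}
 I(\eta)=\int_{\cal C}dP\;W_{\alpha,\beta}(P)\,\varphi(P)\,\cV_P^{\alpha,\beta}(\eta)
\label{I}
\end{equation}
is symmetric under $\eta\to1-\eta$ for an open set of $(\alpha,\beta)$. The function $\varphi$ is meromorphic. It may depend analytically on $\alpha,\beta$, but its poles have fixed positions. The poles of $W_{\alpha,\beta}$ lie at
\begin{equation}
 P=\pm\left(\tfrac Q2+mb+\tfrac{m'}b\right)\pm P_1\pm P_2,\qquad m,m'\ge0,
\label{poles}
\end{equation}
with independent signs. We assume that the vertical line $\cal C$ separates the series running to the right from those running to the left, apart from poles cancelled by zeros of $\varphi$.

Keep $P_2$ generic and continue $P_1$ to $(Q+\ell)/2$, where $\ell=b$ or $1/b$. The two kinds of poles then pinch the contour at $P=P_2\pm\ell/2$ and at the opposite points. The poles of $\varphi$ take no part in this. So $I$ has a simple pole in $P_1$, with residue
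\begin{equation}
 \sum_\pm d_\pm\,u(P_2\pm\tfrac\ell2)\,\cV^{\alpha,\beta}_{P_2\pm\ell/2}(\eta),\qquad u(P)=\varphi(P)+\varphi(-P).
\label{u}
\end{equation}
The coefficients $d_\pm$ are nonzero and independent of $\varphi$. The two blocks span the solutions of a hypergeometric equation, on which $\eta\to1-\eta$ acts as an involution. Its off-diagonal entries are nonzero for generic $P_2$, so the symmetric solutions form a line. Consequently, \emph{the symmetry of $I$ fixes the pair $u(P_2\pm\ell/2)$ up to a common factor.}

\section{Constraints from Two Point Functions on $\brp$}

The unbroken symmetries allow us to write
\begin{equation}
 \langle\Phi^{j_1}(x_1|z_1)\Phi^{j_2}(x_2|z_2)\rangle_{\brp}
 =G(\chi,\eta)\prod_{i=1,2}\frac{|n(x_i)|^{2j_i}}{(1+|z_i|^2)^{2\Delta_{j_i}}},
\end{equation}
\begin{equation}
 \chi=\frac{\epsilon\,|x_{12}|^2}{n(x_1)n(x_2)},\qquad
 \eta=\frac{|z_{12}|^2}{(1+|z_1|^2)(1+|z_2|^2)} .
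\end{equation}
Here $0<\eta<1$. For the point, $\chi$ runs over $[0,1]$. For the plane, $\chi\le0$ when $x_1,x_2$ lie on the same side of the circle $n=0$, and $\chi\ge1$ otherwise. Applying (\ref{image}) to the second field gives the crosscap constraint
\begin{equation}
 G(\chi,\eta)=G(1-\chi,1-\eta).
\label{cross}
\end{equation}

By the method of images, $G$ obeys the KZ equation of a chiral four point function with spins $(j_2,j_1,j_2,j_1)$,
\begin{equation}
\begin{split}
 b^{-2}\eta(\eta-1)\partial_\eta G={}&\chi(1-\chi)(\chi-\eta)\partial_\chi^2G+2j_1j_2(1-2\chi)G\\
 &+\bigl[(2J-1)\chi^2-2J\chi+\eta(2\chi-1)\bigr]\partial_\chi G .
\end{split}
\label{KZ}
\end{equation}
This equation is invariant under $(\chi,\eta)\to(1-\chi,1-\eta)$. Its exponents are $(0,0)$ at $\chi=0,1$, and its solutions grow as $|\chi|^{2j_1}$ or $|\chi|^{2j_2}$ at infinity. At $\chi=\eta$ the exponents are $0$ and
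\begin{equation}
 \kappa=2J+k=\frac2b(\sigma+h).
\end{equation}

Insert (\ref{OPE}), (\ref{C}) and (\ref{Uf}), and use the shift relations (\ref{shift}). All powers of $\nu$ and $b$ which depend on $j$ cancel. Up to a constant we find
\begin{equation}
 G=\int_{i\br}dp\,K(p)f(p)\,\cF_p(\chi,\eta),
\label{G}
\end{equation}
\begin{equation}
 K(p)=\frac1{\Gamma_b(Q+2p)\,\Gamma_b(b-2p)\,Y(p;\sigma+h)\,Y(p+h;\omega)} .
\end{equation}
The block is the solution of (\ref{KZ}) which begins with
\begin{equation}
 \cF_p=\eta^{\Delta_j-\Delta_{j_1}-\Delta_{j_2}}|\chi|^{J-j}
 \Bigl[F\Bigl(\tfrac12-\tfrac{p+\omega}b,\tfrac12-\tfrac{p-\omega}b;1-\tfrac{2p}b;\chi\Bigr)+O(\eta)\Bigr].
\label{block}
\end{equation}

This expansion applies to $\chi<0$ for the plane and to $\eta<\chi<1$ for the point. The constraint (\ref{cross}) relates these regions to $\chi>1$ and to $0<\chi<\eta$. To reach the latter we must cross one of the walls $n(x_1)=0$, $n(x_2)=0$ or $\chi=\eta$. The rule for doing so comes from the Ward identities, which hold as identities between distributions in $x_1,x_2$.

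Let $y$ be a coordinate transverse to a wall. The KZ operator acts on the correlator as $y\partial_y^2+(1-\varrho)\partial_y+\cdots$, where $\varrho=\pm2(j_1-j_2)$ or $\kappa$. The branch starting with $|y|^\varrho$ is a solution on each side separately. A jump in the branch starting with $y^0$ would produce a source $-\varrho\,\delta(y)$. Hence \emph{the regular branch does not jump across a wall}. This is the counterpart of the continuity condition imposed on the disk in \cite{HR}.

For the point we also need a condition at $\chi=0$. There the operator is a Laplacian in $x_{12}$, so a logarithm would again produce a source, and each block is continued by the solution regular at $\chi=0$. A further solution supported in $\chi<\eta$ would add contact terms at $x_1=x_2$ to the operator product, and these are absent in the range (\ref{range}). Thus $f$ determines $G$ everywhere.

We now use the result of \cite{FZ}, in the form of eqs.~(23)--(28) of \cite{T3}. For our spins it says that
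\begin{equation}
 |\chi(1-\chi)|^{\frac Q{2b}}\,|\chi-\eta|^{-J-\frac12}\,[\eta(1-\eta)]^{2b^2j_1j_2+bQ(J+\frac12)}\;\cF_p
\label{FZ}
\end{equation}
is a Virasoro five point block. It has momenta $(0,\sigma+h,0,\omega)$ at $(0,\eta,1,\infty)$, the degenerate field $V_{-1/2b}$ at $\chi$, and internal momenta $p$ and $p+h$. When the degenerate field fuses with another field, it shifts that momentum by $\pm h$ and leaves a four point block. The fusion coefficients are those of the hypergeometric function which gives the leading order in $\eta$.

In these limits the prefactor in (\ref{FZ}) contributes only a power of $\eta(1-\eta)$. We write $\doteq$ for equality up to a nonzero constant and such a power, both depending only on $b,j_1,j_2$.

\paragraph{The plane.}
From (\ref{block}) and (\ref{inf}), the expansion at $\chi\to-\infty$ is
\begin{equation}
 \cF_p=\sum_\pm\frac{\Gamma(1-\frac{2p}b)\,\Gamma(\pm\frac{2\omega}b)}{\Gamma(\frac12+\frac{\pm\omega-p}b)^2}\,
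 |\chi|^{J\pm\frac\omega b}\bigl(v^\pm_p(\eta)+O(1/\chi)\bigr),\qquad v^\pm_p\doteq\cV_p^{\sigma+h,\,h\pm\omega}.
\end{equation}
The shift relations give, for either sign,
\begin{equation}
 K(p)\doteq W_{\sigma+h,\,h\pm\omega}(p)\,\frac{\gamma(\frac12+\frac{\pm\omega-p}b)}{\Gamma(1-\frac{2p}b)} .
\end{equation}
Since $\gamma(x)/\Gamma(x)^2=\sin(\pi x)/\pi$, we obtain
\begin{equation}
 G=\sum_\pm|\chi|^{J\pm\frac\omega b}\bigl(c_\pm(\eta)+O(1/\chi)\bigr),
\label{Ginf}
\end{equation}
\begin{equation}
 c_\pm(\eta)\doteq\int_{i\br}dp\;W_{\sigma+h,\,h\pm\omega}(p)\,\cos\frac{\pi(\pm\omega-p)}b\;f(p)\;\cV_p^{\sigma+h,\,h\pm\omega}(\eta).
\label{cpm}
\end{equation}
The term $|\chi|^{2j_1}$ is the regular branch at the wall $n(x_1)=0$, and $|\chi|^{2j_2}$ is the regular branch at $n(x_2)=0$. Therefore (\ref{Ginf}) also holds at $\chi\to+\infty$, with the same functions $c_\pm$.

For $2(j_1-j_2)\notin\mathbb Z$, equation (\ref{KZ}) determines each series in (\ref{Ginf}) recursively from its first term. Both sides of (\ref{cross}) solve (\ref{KZ}) and are real analytic away from the singular lines. So (\ref{cross}) is equivalent to
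\begin{equation}
 c_\pm(\eta)=c_\pm(1-\eta).
\label{Cplane}
\end{equation}

\paragraph{The point.}
Now the wall is $\chi=\eta$. Put
\begin{equation}
 P=p+h,\qquad a_\pm=\frac{1-\kappa}2\pm\frac Pb,\qquad\lambda=\Delta_j-\Delta_{j_1}-\Delta_{j_2}+J-j .
\end{equation}
Take $\eta\to0$ with $\xi=\chi/\eta$ fixed. For $G=\eta^\lambda w(\xi)$, equation (\ref{KZ}) becomes
\begin{equation}
 \xi(1-\xi)w''+\bigl[1-(a_++a_-+1)\xi\bigr]w'-a_+a_-w=0 .
\end{equation}
Since $a_+=j-J$, the block (\ref{block}) corresponds to $w=\xi^{-a_+}F(a_+,a_+;1+\frac{2P}b;1/\xi)$. The solution regular at $\chi=0$ corresponds to $F(a_+,a_-;1;\xi)$.

Let $\cA_P$ and $\cB_P$ be the regular and singular branches at the wall, normalized to begin with $\eta^\lambda$ and $\eta^\lambda|\xi-1|^\kappa$. By (\ref{FZ}),
\begin{equation}
 \cA_P\big|_{\chi=\eta}\doteq\cV_P^{\sigma+2h,\,\omega},\qquad
 |\chi-\eta|^{-\kappa}\cB_P\big|_{\chi=\eta}\doteq\cV_P^{\sigma,\,\omega}.
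\end{equation}
Formula (\ref{onez}) gives, for $\chi>\eta$,
\begin{equation}
 \cF_p=\Gamma\bigl(1+\tfrac{2P}b\bigr)\left[\frac{\Gamma(\kappa)}{\Gamma(1-a_-)^2}\,\cA_P+\frac{\Gamma(-\kappa)}{\Gamma(a_+)^2}\,\cB_P\right].
\label{AB}
\end{equation}
For $\chi<\eta$, the solution regular at $\chi=0$ is
\begin{equation}
 \frac{\Gamma(\kappa)}{\Gamma(1-a_+)\Gamma(1-a_-)}\,\cA_P+\frac{\Gamma(-\kappa)}{\Gamma(a_+)\Gamma(a_-)}\,\cB_P .
\end{equation}
We match the coefficients of $\cA_P$. Then $\cF_p$ for $\chi<\eta$ is given by (\ref{AB}), with the coefficient of $\cB_P$ multiplied by $\sin\pi a_-/\sin\pi a_+$.

This time the shift relations give
\begin{equation}
 K(p)\,\Gamma\bigl(1+\tfrac{2P}b\bigr)\doteq W_{\sigma+2h,\,\omega}(P)\,\gamma(1-a_-)=b^{-2\kappa}\,W_{\sigma,\,\omega}(P)\,\gamma(a_+).
\end{equation}
On the two sides $\chi\gtrless\eta$ we thus have
\begin{equation}
 G=\bigl(A_0(\eta)+O(\chi-\eta)\bigr)+|\chi-\eta|^\kappa\bigl(A_\gtrless(\eta)+O(\chi-\eta)\bigr).
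\end{equation}
Using $\sin\pi a_\pm=\cos(\frac{\pi\kappa}2\mp\frac{\pi P}b)$, the coefficients are
\begin{align}
 A_0&\doteq\int_{h+i\br}dP\;W_{\sigma+2h,\,\omega}(P)\cos\Bigl(\frac{\pi\kappa}2+\frac{\pi P}b\Bigr)f(P-h)\,\cV_P^{\sigma+2h,\,\omega},
\label{A0}\\
 A_\gtrless&\doteq\int_{h+i\br}dP\;W_{\sigma,\,\omega}(P)\cos\Bigl(\frac{\pi\kappa}2\mp\frac{\pi P}b\Bigr)f(P-h)\,\cV_P^{\sigma,\,\omega}.
\label{Apm}
\end{align}
The omitted factor is the same for $A_>$ and $A_<$. For $\kappa\notin\mathbb Z$, equation (\ref{KZ}) again determines each series from its first term. So (\ref{cross}) is equivalent to
\begin{equation}
 A_0(\eta)=A_0(1-\eta),\qquad A_>(\eta)=A_<(1-\eta).
\label{Cpoint}
\end{equation}

\section{Crosscap States for the Plane and the Point}

We first show that (\ref{main}) solves the constraints. For the plane, take $f(p)=\cos\pi bp$. Everything in (\ref{cpm}) is even in $p$ except $\cos\frac{\pi(\pm\omega-p)}b$, whose even part is $\cos\frac{\pi\omega}b\cos\frac{\pi p}b$. Hence
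\begin{equation}
 c_\pm(\eta)\doteq L_{\sigma+h,\,h\pm\omega}(\eta).
\label{solplane}
\end{equation}
In the range (\ref{range}), both indices have real part smaller than $Q/2$ in absolute value. So (\ref{Liou}) applies and gives (\ref{Cplane}).

For the point, take $f(p)=\sin\pi bp$, so that $f(P-h)=-\cos\pi bP$. In the range (\ref{range}), the poles of $W_{\sigma,\omega}$ have $|\re P|>h$. We may therefore move the contour in (\ref{Apm}) to $i\br$. For either sign, the even part of $\cos(\frac{\pi\kappa}2\mp\frac{\pi P}b)$ is $\cos\frac{\pi\kappa}2\cos\frac{\pi P}b$. Thus
\begin{equation}
 A_>(\eta)=A_<(\eta)\doteq L_{\sigma,\,\omega}(\eta),
\label{solB}
\end{equation}
and the second condition in (\ref{Cpoint}) follows from (\ref{Liou}).

The integral (\ref{A0}) needs more care. The poles of $W_{\sigma+2h,\omega}$ at $P=\frac b2-h-\sigma+mb$, $m\ge0$, are cancelled by zeros of the cosine. The remaining series run to the right from
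\begin{equation}
 P=\tfrac b2+h-\sigma,\qquad\tfrac b2+3h+\sigma,\qquad\tfrac Q2\pm\omega,
\end{equation}
and to the left from
\begin{equation}
 P=-\tfrac b2+h+\sigma,\qquad-\tfrac b2-3h-\sigma,\qquad-\tfrac Q2\pm\omega .
\end{equation}
None of them meets the contour as long as $-\frac b2-2h<\re\sigma<\frac b2$, so the integral is analytic in this strip. In the part of the strip with $\re\sigma<\frac b2-h$, there is no pole in $0\le\re P\le h$, and $|\re(\sigma+2h)|<Q/2$. There we move the contour to $i\br$ and take the even part, which gives
\begin{equation}
 A_0(\eta)\doteq L_{\sigma+2h,\,\omega}(\eta).
\label{solA}
\end{equation}
This is symmetric by (\ref{Liou}). By analyticity the integral is symmetric in the whole strip, which contains the range (\ref{range}). This completes the proof of statement 1. Equations (\ref{solplane}), (\ref{solB}) and (\ref{solA}) also determine the two point functions of the $H_3^+$ model from those of Liouville theory.

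We turn to uniqueness. Let $b^2$ be irrational, and let $f$ be any solution in the class of statement 2. Write $f(p)=r(p)\cos\pi bp$ for the plane and $f(p)=r(p)\sin\pi bp$ for the point. We show that $r$ has periods $b$ and $1/b$.

For the plane, $c_+$ is of the form (\ref{I}). Since $f$ is even, the function in (\ref{u}) is
\begin{equation}
 u(P)=2\cos\frac{\pi\omega}b\,\cos\frac{\pi P}b\,f(P).
\end{equation}
The pair $u(P_2\pm\ell/2)$ must be proportional to its value for $r=1$, which we know to be a solution. Hence $r(P_2+\ell/2)=r(P_2-\ell/2)$ for both $\ell=b$ and $\ell=1/b$.

For the point, $A_0$ is of the form (\ref{I}) with $\alpha=\sigma+2h$. Since $f$ is odd,
\begin{equation}
 u(P)=\cos\frac{\pi(\alpha-h+P)}b\,f(P-h)-\cos\frac{\pi(\alpha-h-P)}b\,f(P+h).
\end{equation}
For $\ell=b$ we have $\alpha=P_2+h+b$, and
\begin{equation}
 u(P_2\pm\tfrac b2)=\pm\sin\frac{2\pi P_2}b\;f(P_2-h\pm\tfrac b2).
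\end{equation}
Comparison with $r=1$ shows that $r$ has period $b$. For $\ell=1/b$ we have $\alpha=P_2+2h+\frac b2$, and
\begin{equation}
\begin{split}
 u(P_2+h)&=-\sin\frac{2\pi(P_2+h)}b\;f(P_2),\\
 u(P_2-h)&=-\sin\frac{2\pi P_2}b\;f(P_2-\tfrac1b)+\sin\frac\pi{b^2}\;f(P_2).
\end{split}
\end{equation}
The first line shows that the common factor relative to the case $r=1$ is $r(P_2)$. The second line then gives $r(P_2-1/b)=r(P_2)$.

A meromorphic function with two incommensurable real periods is constant. This proves statement 2. At rational $k$, (\ref{main}) is consequently the only solution which belongs to a family continuous in $k$.\footnote{The general solution in section 4 of \cite{H1} has opposite signs on the two sides of the wall, and a factor antiperiodic in $j$. We find equal signs and a constant factor, in agreement with the wave function finally proposed there.}

The new state has the expected geometry. As $b\to0$, its one point function becomes proportional to $(2j+1)(1+|x|^2)^{2j}$. This is the classical function $\Phi^j$ evaluated at the fixed point $g=1$.

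\section{Klein Bottle and M\"obius Strip Amplitudes}

In terms of Ishibashi states built on the primaries, the crosscap states are
\begin{equation}
 |C_\epsilon\rangle=\int_0^\infty ds\int d^2x\;U_\epsilon(-1-j)\,|n(x)|^{-2-2j}\,|C;j,x\rangle\!\rangle .
\end{equation}
Let $q=e^{-2\pi t}$ and $c=3+6b^2$. We use the characters $\ch_s(t)=q^{b^2s^2}/\eta_D(it)^3$, where $\eta_D$ is the Dedekind function. From $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$ we get
\begin{equation}
 \langle C_\epsilon|e^{-\frac\pi{2t}(L_0+\bar L_0-\frac c{12})}|C_\epsilon\rangle
 =\pi b^2N^2\,V_\epsilon\int_0^\infty ds\;s\,(\tanh\pi b^2s)^\epsilon\,\ch_s\bigl(\tfrac1{2t}\bigr),
\label{Ktree}
\end{equation}
where $V_\epsilon=\int d^2x\,|n(x)|^{-2}$. For the point, $V_+=\pi$ is finite. For the plane, each of the two disks $n\gtrless0$ is a copy of the fixed plane, with area element $4d^2x/n^2$. Thus $V_-={\cal S}/2$, where $\cal S$ is the area of the plane, and we compare amplitudes per unit area.

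We now compute the trace $Z_\epsilon={\rm Tr}\,\Omega_\epsilon\,q^{L_0+\bar L_0-c/12}$ directly. The parity $\Omega_\epsilon$ exchanges left and right current modes, so the descendants contribute $\prod_{m\ge1}(1-q^{2m})^{-3}$. At level zero it acts on $L^2(H_3^+)$ through the isometry, and $L_0+\bar L_0=-\frac{b^2}2\nabla^2$. The trace over this level is therefore the integral of the heat kernel between a point and its image. At time $T=\pi b^2t$ and distance $d$, the kernel is
\begin{equation}
 (4\pi T)^{-3/2}\,\frac d{\sinh d}\,e^{-T-d^2/4T}.
\end{equation}
A point at distance $R$ from the fixed set has $d=2R$. The volume element is $4\pi\sinh^2R\,dR$ for the point and $2{\cal S}\cosh^2R\,dR$ for the plane. The factor $e^{-T}$ cancels against part of $q^{-c/12}$, and we find
\begin{equation}
\begin{split}
 Z_\epsilon&=\frac{4V_\epsilon}{(4\pi T)^{3/2}\,\eta_D(2it)^3}\int_0^\infty dR\;R\,(\tanh R)^\epsilon\,e^{-R^2/T}\\
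 &=\frac{\sqrt2\,b}\pi\,V_\epsilon\int_0^\infty ds\;s\,(\tanh\pi b^2s)^\epsilon\,\ch_s\bigl(\tfrac1{2t}\bigr).
\end{split}
\label{Kloop}
\end{equation}
In the second line we set $R=\pi b^2s$ and used $\eta_D(i/2t)=\sqrt{2t}\,\eta_D(2it)$. This has the same integrand as (\ref{Ktree}). For both orientifolds, the amplitudes agree for all $t$ exactly when
\begin{equation}
 N^2=\frac{\sqrt2}{\pi^2b},
\label{N}
\end{equation}
which is statement 3.

By (\ref{S}) and (\ref{sine}), we can also write $Z_\epsilon=\int_0^\infty ds\,\rho_\epsilon(s)\,\ch_s(2t)$, with
\begin{equation}
 \rho_+(s)=\frac{2s}{\sinh2\pi s},\qquad\rho_-(s)=\frac{\cal S}\pi\,\frac s{\tanh2\pi s}.
\end{equation}
The second density has the form inferred in \cite{H1} from the crosscap state. Here it has been obtained from the closed string spectrum.

The M\"obius strip provides an independent test of (\ref{N}). The spherical branes of \cite{PST} have the $x$ dependence of (\ref{one}) with $\epsilon=+1$, and $f(p)=N_D\sin2\pi Mbp$ with $M=1,2,\dots$. By (\ref{S}), their annulus amplitude takes the required form
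\begin{equation}
 \sum_{l=0}^{M-1}(2l+1)\,\ch_{i(l+\frac12)}(t)
\label{ann}
\end{equation}
when $N_D^2=2\sqrt2/(\pi^2b)$. Hence $NN_D=\pm2/(\pi^2b)$.

Let $\widehat\ch_s(t)=q^{b^2s^2-\frac18}\prod_{m\ge1}(1-(-q)^m)^{-3}$. The overlap of such a brane with the point-like crosscap is
\begin{equation}
 \pm4b\int_0^\infty ds\;s\,\frac{\sinh2\pi Mb^2s}{2\cosh\pi b^2s}\,\widehat\ch_s\bigl(\tfrac1{4t}\bigr)
 =\pm\sum_{l=0}^{M-1}(-1)^{M-1-l}(2l+1)\,\widehat\ch_{i(l+\frac12)}(t).
\end{equation}
We used (\ref{P}) and $\sinh2My/(2\cosh y)=\sum_{l=0}^{M-1}(-1)^{M-1-l}\sinh(2l+1)y$. Each multiplet of (\ref{ann}) appears with coefficient $\pm1$, as a projection requires.

For the plane and $M=1$, the $x$ integral is
\begin{equation}
 \int d^2x\,(1+|x|^2)^{-2-2j}\,\bigl|1-|x|^2\bigr|^{2j}=\frac\pi{2j+1}.
\end{equation}
The two gluing conditions differ by a rotation through $\pi$. The descendants therefore contribute $1/\vartheta$, where $\vartheta(t)=q^{1/8}\prod_{m\ge1}(1-(-q)^m)(1+(-q)^m)^2$. The overlap is
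\begin{equation}
 \pm\frac{2b}{\vartheta(1/4t)}\int_0^\infty ds\,\cosh(\pi b^2s)\,e^{-\pi b^2s^2/2t}=\pm\frac{q^{-b^2/4}}{\vartheta(t)} .
\end{equation}
This is the vacuum character with the rotation inserted, again with unit coefficient. It confirms (\ref{N}) for the plane without any infinite volume.

\section{Conclusion}

We have found the crosscap states of both maximally symmetric orientifolds of Euclidean $AdS_3$, and have shown that they obey the sewing constraint on $\brp$ for all spins. At irrational level this constraint and the Klein bottle amplitude fix each state up to a sign. The point-like orientifold has finite Klein bottle amplitude, and it acts consistently on the open strings of the spherical branes.

Several questions remain. We have not treated the other two unoriented sewing constraints of \cite{FPS}, which involve a bulk field on the Klein bottle and a boundary field on the M\"obius strip. At rational level our uniqueness statement assumes continuity in $k$. The point-like orientifold turns the boundary of $AdS_3$ into $\brp$, so it would be interesting to relate its amplitudes to a crosscap of the dual CFT.

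\appendix
\section{Special Functions and Modular Transformations}

The double Gamma function is invariant under $b\to1/b$, and $\Upsilon(x)^{-1}=\Gamma_b(x)\Gamma_b(Q-x)$. The shift relations are
\begin{equation}
\begin{split}
 \Gamma_b(x+\ell)&=\sqrt{2\pi}\,\frac{\ell^{\,\ell x-\frac12}}{\Gamma(\ell x)}\,\Gamma_b(x),\qquad
 \Upsilon(x+\ell)=\ell^{\,1-2\ell x}\gamma(\ell x)\,\Upsilon(x),\\
 Y(x+h)&=b^{2x/b}\,\gamma\bigl(\tfrac12+\tfrac xb\bigr)\,Y(x-h),
\end{split}
\label{shift}
\end{equation}
with $\ell=b^{\pm1}$. The functions $1/\Gamma_b$ and $Y$ are entire. The zeros of $Y$ are at $\pm(\frac Q2+mb+\frac{m'}b)$ with $m,m'\ge0$.

The hypergeometric function has the expansions
\begin{align}
 F(a,a';c;z)&=\frac{\Gamma(c)\Gamma(a'-a)}{\Gamma(a')\Gamma(c-a)}(-z)^{-a}\bigl(1+O(1/z)\bigr)+(a\leftrightarrow a'),
\label{inf}\\
 F(a,a';c;z)&=\frac{\Gamma(c)\Gamma(c-a-a')}{\Gamma(c-a)\Gamma(c-a')}\bigl(1+O(1-z)\bigr)\nonumber\\
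 &\quad+\frac{\Gamma(c)\Gamma(a+a'-c)}{\Gamma(a)\Gamma(a')}(1-z)^{c-a-a'}\bigl(1+O(1-z)\bigr).
\label{onez}
\end{align}

A Virasoro block with external momenta $(\mu_1,\mu_2,\mu_3,\mu_4)$ at $(0,\eta,1,\infty)$ has the elliptic representation \cite{Zam}
\begin{equation}
 (16{\sf q})^{-P^2}\,\eta^{\mu_1^2+\mu_2^2-\frac{Q^2}4}\,(1-\eta)^{\mu_2^2+\mu_3^2-\frac{Q^2}4}\,
 \theta_3({\sf q})^{4\sum_i\mu_i^2-Q^2}\,H_P({\sf q}),
\end{equation}
where $\sf q$ is the nome of $\eta$. The recursion for $H_P$ involves the external momenta only through a symmetric product over the four numbers $\mu_2\pm\mu_1$, $\mu_3\pm\mu_4$. For both $(0,\alpha,0,\beta)$ and $(P_2,P_1,P_2,P_1)$ these numbers are $\alpha,\alpha,\beta,-\beta$. The sum $\sum_i\mu_i^2$ is also the same. The two blocks thus differ by $[\eta(1-\eta)]^{2P_1P_2}$, as stated in section 3. This is a case of the known Regge--Okamoto symmetry.

The characters transform, for any complex $s$, as
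\begin{align}
 s\,\ch_s(1/t)&=2\sqrt2\,b\int_0^\infty ds'\,\sin(4\pi b^2ss')\,s'\,\ch_{s'}(t),
\label{S}\\
 s\,\widehat\ch_s(1/4t)&=2b\int_0^\infty ds'\,\sin(2\pi b^2ss')\,s'\,\widehat\ch_{s'}(t),
\label{P}
\end{align}
and $\vartheta(1/4t)=\sqrt{2t}\,\vartheta(t)$. Finally, in the sense of distributions,
\begin{equation}
 \int_0^\infty dR\,\tanh R\,\sin4sR=\frac\pi{2\sinh2\pi s},\qquad
 \int_0^\infty dR\,\coth R\,\sin4sR=\frac\pi{2\tanh2\pi s}.
\label{sine}
\end{equation}

\end{document}
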